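\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\Mgb}{\overline{\mathcal{M}}_g}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ob}{\operatorname{Ob}}

\title{Excess Brill--Noether divisors and the second Gaussian map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that one linear system on $C\times C$, the kernel of the second Gaussian map, bounds the failure of transversality of the Brill--Noether loci of line bundles and of theta characteristics. For $g\leq 18$ the same holds, in codimension one on $\Mg$, for stable rank two bundles with canonical determinant. For $4\leq g\leq 17$ it follows that the divisors in $\Mg$ along which any of these loci fails to be transverse have total class at most $(85-g)\lambda$.
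\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Many of the known effective divisors on $\Mgb$ are images of degeneracy loci. A degeneracy formula produces only a virtual class. To place that class in the effective cone, one has to control the locus over the general curve and also over the general point of each divisor. In this paper we give a uniform way to do this in low genus. We work over $\mathbb{C}$.

\subsection{History}
Mullane~\cite{Mullane} restricted divisors on $\overline{\mathcal{M}}_{g,2}$ to the surface $C\times C$ to prove that the pseudoeffective cone of $\overline{\mathcal{M}}_{g,n}$ is not polyhedral for $g,n\geq 2$. Without marked points, much recent progress has come from the rank two Brill--Noether loci of Bertram and Feinberg~\cite{BF} and Mukai~\cite{Mukai}. Farkas and Verra~\cite{FV} used them to show that $\overline{\mathcal{M}}_{16}$ is uniruled, and they are applied to the Kodaira dimension in genus $19$ and $20$ in~\cite{M19}. Their transversality on the general curve is a theorem of Teixidor i Bigas~\cite{Teixidor}, proved in every genus by degeneration. That theorem does not address the general curve of a divisor.

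The use of a first Gaussian map to describe how a linear series deforms with the curve is due to Arbarello and Cornalba~\cite{ACPetri}, and for theta characteristics to Nagaraj~\cite{Nagaraj}. The generic rank of the second Gaussian map was found by Calabri, Ciliberto and Miranda~\cite{CCM}. Our contribution is to link the two maps by a determinant.

\subsection{Main results}
Let $C$ be a smooth curve of genus $g\geq 4$ with canonical bundle $K$, and let $\Delta\subset C\times C$ be the diagonal. Define
$$\KK(C):=\{P\in \Sym^2H^0(K)\subset H^0(C\times C,K\boxtimes K)\ \big|\ \operatorname{ord}_\Delta P\geq 4\}.$$
This is the kernel of the second Gaussian map. We consider three types of bundle $F$ on $C$, each with a vector space $N(F)$.
\begin{itemize}
\item[(a)] $F$ is a line bundle and $N(F)=H^0(F)\otimes H^0(K\otimes F^{-1})$.
\item[(b)] $F$ is a theta characteristic and $N(F)=\bigwedge^2H^0(F)$.
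\item[(c)] $F$ is stable of rank two with $\det F=K$, and $N(F)=\Sym^2H^0(F)$.
\end{itemize}
The pairs $(C,F)$ of a given type form a smooth stack. The stratum on which $h^0$ is constant is locally cut out by equations indexed by a basis of $N(F)$. For (b) see~\cite{Harris}, and for (c) see~\cite{BF},\cite{Mukai}. Let $\Ob(F)\subset N(F)$ be the space of equations whose differential vanishes at $(C,F)$. We call the stratum \emph{transverse} at $(C,F)$ if $\Ob(F)=0$. It is then smooth of the expected codimension $\dim N(F)$ at that point.

\begin{restatable}{thm}{Obs}\label{Thm:Obs}
The inequality
$$\dim\Ob(F)\leq\dim\KK(C)$$
holds for every $C$ and every $F$ of type \textup{(a)} or \textup{(b)}. It holds for every $F$ of type \textup{(c)} provided $g\leq 18$ and $C$ is general in $\Mg$ or in a prime divisor of $\Mg$.
\end{restatable}

For a prime divisor $D\subset\Mg$ write $[D]=a(D)\lambda$, and let $k(D)$ be the dimension of $\KK(C)$ for general $[C]\in D$.

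\begin{restatable}{thm}{Degree}\label{Thm:Degree}
Summing over all prime divisors $D\subset\Mg$, we have
$$\sum_D k(D)\,a(D)\leq 85-g\quad\text{for }4\leq g\leq 17,\qquad \sum_D\big(k(D)-1\big)\,a(D)\leq 69\quad\text{for }g=18.$$
\end{restatable}

Call $D$ an \emph{excess divisor} if its general curve carries a bundle of one of the three types with $\Ob(F)\neq 0$. The two theorems bound all excess divisors at once.

\begin{restatable}{cor}{Excess}\label{Cor:Excess}
Let $4\leq g\leq 17$.
\begin{enumerate}
\item The sum of all excess divisors has class $a\lambda$ with $a\leq 85-g$.
\item If $D$ is not an excess divisor, for instance if $a(D)>85-g$, then for general $[C]\in D$ and every $F$ of type \textup{(c)} the Mukai--Petri map $\Sym^2H^0(F)\to H^0(\Sym^2F)$ has kernel of dimension at most one.
\item Suppose the general curve of $D$ carries a bundle of type \textup{(c)} with $h^0=r$, and that the expected codimension $c=\binom{r+1}{2}-(3g-3)$ is at least $2$. Then $a(D)\leq(85-g)/(c-1)$.
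\end{enumerate}
\end{restatable}

These results fall short of the two problems that motivated them. We do not decide whether the pseudoeffective cone of $\Mgb$ is polyhedral, and we do not determine the Kodaira dimension of $\overline{\mathcal{M}}_{18}$. We obtain a transversality statement of the kind needed for the second problem, but we only bound the excess divisors and do not show that there are none.

\subsection{Proof of Theorem~\ref{Thm:Obs}}An element of $\Ob(F)$ is a section on $C\times C$ that vanishes twice along $\Delta$. In rank one we multiply it by its transpose, and in rank two we take its determinant. This gives a quadratic map $\Ob(F)\to\KK(C)$, and it suffices to show that the map has no nontrivial zero. In rank two, a nontrivial zero produces line subbundles $A_y\subset F$ indexed by the points $y\in C$. If $A_y$ is constant, then $C$ is too special to be general in a divisor. If $A_y$ varies, we obtain for each $y$ a nonzero conormal vector to the divisor, which is a quadratic differential vanishing at $y$. A one-dimensional conormal space cannot contain all of these.

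\subsection{Proof of Theorem~\ref{Thm:Degree}}
Over a general complete curve in $\Mg$, the second Gaussian map is a map of vector bundles of known degrees. Jumps of its kernel create torsion in its cokernel. The nefness of the pluricanonical Hodge bundles bounds the length of that torsion.

\section{Sections on $C\times C$ and deformations}
This section collects the known results that we use and describes $\Ob(F)$.

\subsection{The second Gaussian map}
A nonzero symmetric section of $K\boxtimes K$ has even order along $\Delta$. The symmetric sections vanishing on $\Delta$ form the space
$$I_2(C)=\ker\big(\Sym^2H^0(K)\to H^0(K^2)\big).$$
Taking the coefficient of order two along $\Delta$ defines the second Gaussian map $\mu_2:I_2(C)\to H^0(K^4)$, whose kernel is $\KK(C)$.

\begin{thm}[\cite{CCM}]\label{Thm:CCM}
For a general curve of genus $g$, the map $\mu_2$ is injective if $g\leq 17$ and surjective if $g\geq 18$.
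\end{thm}

For $g=18$ the source and target have dimensions $120$ and $119$. Hence $\dim\KK(C)=1$ for the general curve of that genus.

\subsection{Special linear series}
We need the following theorem of Eisenbud and Harris.

\begin{thm}[\cite{EH}]\label{Thm:EH}
If $\rho=g-(r+1)(g-d+r)\leq-2$, then the curves with a $g^r_d$ form a locus of codimension at least two in $\Mg$.
\end{thm}

\subsection{Obstructions}
In types (b) and (c) we have $F\cong F^\vee\otimes K$. In all three types we may therefore write $\tau\in N(F)$ as
$$\tau(x,y)=\sum s_i(x)\otimes t_i(y)\in H^0\big(C\times C,\,F\boxtimes(F^\vee\otimes K)\big).$$
If $\tau|_\Delta=0$, then the local expression $\sum\langle ds_i,t_i\rangle$ is independent of the trivialisation of $F$. It defines a quadratic differential $T(\tau)\in H^0(K^2)$. The next lemma is the computation of~\cite{ACPetri} and~\cite{Nagaraj}, written so as to include type (c).

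\begin{lem}\label{Lem:Ob}
For $\tau\in N(F)$ the following are equivalent:
\begin{enumerate}
\item $\tau\in\Ob(F)$;
\item $\tau|_\Delta=0$ and $T(\tau)=0$;
\item $\tau$ vanishes to order at least two along $\Delta$.
\end{enumerate}
If $\tau|_\Delta=0$, then the differential of the equation indexed by $\tau$ is, up to a nonzero constant, the pullback of the cotangent vector $T(\tau)$ from $\Mg$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the sheaf of first order differential operators on $F$ with scalar symbol. In types (b) and (c) we require that they preserve the pairing $F\otimes F\to K$, where vector fields act on $K$ by the Lie derivative. Then $\Sigma$ is an extension of $T_C$ by $\OO_C$, by $0$, or by $\mathfrak{sl}(F)$ in the three types. The first order deformations of $(C,F)$ form $H^1(\Sigma)$.

The obstruction to extending a section $s$ along a cocycle $\xi$ is $[\xi s]\in H^1(F)$. So the differential of the equation indexed by $\tau$ is the map $H^1(\Sigma)\to H^1(K)$ induced by
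$$\Sigma\to K,\qquad \xi\mapsto\sum\langle\xi s_i,t_i\rangle.$$
This map of sheaves is $\OO_C$-linear. In types (b) and (c), multiplication by a function in $\Sigma$ differs from left multiplication of operators by a scalar operator, and scalar operators contribute zero by the symmetry imposed on $\tau$.

By Serre duality, the differential vanishes if and only if the map of sheaves vanishes. That map kills the operators of order zero exactly when $\tau|_\Delta=0$. In that case it factors through the map $T_C\to K$ given by $T(\tau)$. This proves the last assertion and the equivalence of (1) and (2).

Suppose $\tau|_\Delta=0$. In rank one, $T(\tau)$ is the normal derivative of $\tau$ along $\Delta$. In type (c), we have on $\Delta$ that $\partial_y\tau=-\partial_x\tau$ and $\partial_y\tau=(\partial_x\tau)^t$. Hence the normal derivative lies in $\bigwedge^2F\otimes K$ and is determined by $T(\tau)$. Thus (2) and (3) are equivalent.
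\end{proof}

\begin{lem}\label{Lem:Conormal}
Let $Y\subset\Mg$ be irreducible and let $[C]\in Y$ be general. For every $F$ on $C$ of one of the three types and every $\tau\in N(F)$ with $\tau|_\Delta=0$, the differential $T(\tau)$ is conormal to $Y$.
\end{lem}

\begin{proof}
We work on an \'etale chart of the stack $\Mg$. Pairs with $N(F)\neq0$ have bounded degree and bounded $h^0$, so they lie in finitely many strata of finite type. Restrict these strata to $Y$ and cut them into finitely many smooth locally closed pieces. By generic smoothness we may shrink $Y$ so that each piece is either empty or smooth over $Y$. Every tangent vector to $Y$ at $[C]$ then lifts to a tangent vector to the stratum at $(C,F)$. By Lemma~\ref{Lem:Ob} it is annihilated by $T(\tau)$.
\end{proof}

\section{The determinant of an obstruction}
In this section we prove the following theorem.

\Obs*

The main step is the rank two case.

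\begin{prop}\label{Prop:Det}
Let $g\leq18$ and let $C$ be general in an irreducible $Y\subset\Mg$ of codimension at most one. If $F$ has type \textup{(c)} and $0\neq\tau\in\Ob(F)$, then the section $\det\tau$ of $K\boxtimes K$ is nonzero.
\end{prop}

\begin{proof}
Regard $\tau(x,y)$ as a linear map $F_y^\vee\to F_x$, and suppose that $\det\tau=0$. For general $y\in C$ the map
$$\tau(\cdot,y):F_y^\vee\otimes\OO_C\to F$$
then has generic rank one. Let $A_y\subset F$ be the saturation of its image.

Suppose first that $A_y=A$ is independent of $y$. Then $\tau\in H^0(A)\otimes H^0(F)$, and by symmetry $\tau\in\Sym^2H^0(A)$. Since $\tau|_\Delta=0$, it is a nonzero quadratic relation among the sections of $A$. Hence $h^0(A)\geq3$. Stability gives $\deg A\leq g-2$, so that $h^1(A)\geq h^0(A)+1$.

If $h^0(A)\geq4$, then $|A|$ has Brill--Noether number at most $g-20\leq-2$. If $h^0(A)=3$, then $|A|$ maps $C$ onto a smooth conic. In that case $C$ has a pencil of degree $d\leq(g-2)/2$, with Brill--Noether number $2d-g-2\leq-4$. Both cases contradict Theorem~\ref{Thm:EH}.

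So the subbundle $A_y$ varies with $y$. We claim that $F_y^\vee\to H^0(A_y)$ is injective for general $y$. Otherwise there is $0\neq e\in F_y^\vee$ with $\tau(x,y)e=0$ for all $x$. By symmetry, $e$ annihilates the image of $\tau(y,x)$, which for general $x$ is the fibre of $A_x$ at $y$. That fibre would be independent of $x$. As $y$ is general, $A_x$ itself would be independent of $x$. This proves the claim.

Fix a general $y$. The claim gives independent sections $s_1,s_2\in H^0(A_y)$. Both vanish to order at least two at $y$, by Lemma~\ref{Lem:Ob}. The map $y\mapsto A_y$ to the Quot scheme of $F$ is nonconstant, so its derivative at $y$ is a nonzero element
$$\sigma\in\operatorname{Hom}(A_y,F/A_y)=H^0(K\otimes A_y^{-2}).$$
Regard $A_y$ as a bundle of type (a) and set
$$\tau_y:=s_1\otimes\sigma s_2-s_2\otimes\sigma s_1\in N(A_y).$$
Then $\tau_y|_\Delta=0$ and
$$T(\tau_y)=\sigma\,(s_2\,ds_1-s_1\,ds_2).$$
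This quadratic differential is nonzero and vanishes at $y$. By Lemma~\ref{Lem:Conormal} it lies in the conormal space of $Y$ at $[C]$. If $Y=\Mg$, that space is zero, which is a contradiction. If $Y$ is a divisor, a generator of that space vanishes at the general point of $C$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Obs}]
For $\tau\in\Ob(F)$ define
$$P_\tau(x,y):=\begin{cases}\tau(x,y)\,\tau(y,x)&\text{in types (a) and (b),}\\ \det\tau(x,y)&\text{in type (c).}\end{cases}$$
In each case $P_\tau$ is a symmetric section of $K\boxtimes K$. By Lemma~\ref{Lem:Ob} it vanishes to order at least four along $\Delta$. So $\tau\mapsto P_\tau$ is a homogeneous quadratic map $\Ob(F)\to\KK(C)$.

The only zero of this map is $\tau=0$. In rank one this holds because $C\times C$ is integral, and in rank two it is Proposition~\ref{Prop:Det}. Since $m$ homogeneous equations in more than $m$ variables have a nonzero solution, we conclude that $\dim\Ob(F)\leq\dim\KK(C)$.
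\end{proof}

\begin{ex}
Let $s,t$ be independent sections of a line bundle $B$, and suppose that $0\neq\sigma\in H^0(K\otimes B^{-4})$. Put $w=s(x)t(y)-t(x)s(y)$. Then $\tau=w^2\sigma(y)$ is a nonzero element of $\Ob(B^2)$, and $P_\tau=w^4\sigma(x)\sigma(y)$ is the corresponding element of $\KK(C)$.
\end{ex}

\section{The degree of the excess divisors}
In this section we bound the divisors along which $\KK(C)$ jumps.

\Degree*

\begin{proof}
By semicontinuity and Theorem~\ref{Thm:CCM}, only finitely many terms in each sum are nonzero. For $g\geq4$, the boundary of the Satake compactification of $\Mg$ and the locus of curves with automorphisms both have codimension at least two. A general complete intersection curve $B$ in that compactification is therefore smooth and carries a smooth family $f:S\to B$ of nonhyperelliptic curves. It meets each contributing divisor $D$ transversally at general points.

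Let $\EE=f_*\omega_f$ and $\ell=\deg\EE>0$. Then $B$ meets $D$ in $a(D)\ell$ points. The bundles $f_*\omega_f^n$ are nef for $n\geq1$ (see~\cite{Kollar}), and have degree $(6n^2-6n+1)\ell$ by Mumford's formula~\cite{Mumford}. By Max Noether's theorem, $\Sym^2\EE\to f_*\omega_f^2$ is surjective. Its kernel $\mathcal{I}$ is a vector bundle with fibres $I_2(C)$, and
$$\deg\mathcal{I}=(g+1)\ell-13\ell=(g-12)\ell,\qquad\deg f_*\omega_f^4=73\ell.$$
Let $\mathcal{Q}$ be the cokernel of $\mu_2:\mathcal{I}\to f_*\omega_f^4$, and let $t$ be the length of its torsion subsheaf. By the Smith normal form, a point at which the rank of $\mu_2$ drops by $j$ contributes at least $j$ to $t$.

Let $g\leq17$. Then $\mu_2$ is injective as a map of sheaves, so $\deg\mathcal{Q}=(85-g)\ell$. The torsion free quotient of $\mathcal{Q}$ is a quotient of a nef bundle and has nonnegative degree. Hence
$$\sum_Dk(D)\,a(D)\,\ell\leq t\leq(85-g)\ell.$$

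Let $g=18$. Then $\mathcal{Q}$ is torsion and $\ker\mu_2$ is a line bundle $\mathcal{L}$, so $t=67\ell+\deg\mathcal{L}$. Since $\EE$ is nef, its maximal Harder--Narasimhan slope is at most $\ell$. The maximal slope of $\Sym^2\EE$ is then at most $2\ell$, and so $\deg\mathcal{L}\leq2\ell$. Hence
$$\sum_D\big(k(D)-1\big)\,a(D)\,\ell\leq t\leq69\ell.\qedhere$$
\end{proof}

We now combine the two theorems.

\Excess*

\begin{proof}
By Theorem~\ref{Thm:Obs}, every excess divisor has $k(D)\geq1$. So (1) follows from Theorem~\ref{Thm:Degree}. The numbers $a(D)$ are positive, since the curve $B$ above meets every divisor. In particular each excess divisor has $a(D)\leq85-g$.

Let $[C]\in D$ be general and let $F$ have type (c). The kernel $R$ of the Mukai--Petri map consists of the $\tau\in N(F)$ with $\tau|_\Delta=0$. By Lemma~\ref{Lem:Conormal}, $T$ maps $R$ to the conormal line of $D$. By Lemma~\ref{Lem:Ob}, the kernel of this map is $\Ob(F)$. Therefore
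$$\dim R\leq1+\dim\Ob(F)\leq1+k(D).$$
The first inequality gives (2).

For (3), stability gives $H^1(\Sym^2F)=H^0(\mathfrak{sl}(F))^\vee=0$, and so $h^0(\Sym^2F)=3g-3$. Thus $\dim R\geq c$ and $k(D)\geq c-1$. Theorem~\ref{Thm:Degree} now gives $(c-1)\,a(D)\leq85-g$.
\end{proof}

\end{document}
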